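\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\T}{^{\mathrm{T}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Optimal Strength and Packet Length of Universal Strongly Secure Network Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A secure network coding scheme has universal strength $\Omega$ if any $r$ packets of the secret message are hidden from any $\Omega-r+1$ tapped links, whichever linear network code over $\F_q$ is in use. Kurihara, Matsumoto and Uyematsu constructed a scheme that sends $l$ message packets over $n$ links, corrects $t$ errors and $\rho$ erasures whenever $2t+\rho<d$, and has strength $n-d$. It needs packets of length $m\geq l+n$. This paper determines the best possible strength for every packet length and every $q\geq3$. It equals $\min\{m,n\}-d$ at every message size that the error correction requirement permits. The upper bound holds for all schemes, linear or not. It is attained by an explicit scheme that also keeps the whole message secret from the largest possible number of links. In particular, strength $n-d$ is attainable if and only if $m\geq n$. We then show that $q=2$ is a true exception. On a noiseless binary network with $m=n$, an $\F_{2^n}$-linear scheme of strength $n-1$ exists if and only if $l\leq2$, or $l=3$ and $n$ is odd, or $n=5$. Packets of length $\max\{n,n+l-2\}$ always suffice.
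\end{abstract}

\section{Introduction}
In \textit{secure network coding} \cite{CY}, a source node encodes a secret message of $l$ packets into $n$ packets, each a vector of length $m$ over $\F_q$. The intermediate nodes forward $\F_q$-linear combinations of what they receive, and an adversary taps some of the links. Silva and Kschischang \cite{SK11} showed that maximum rank distance (MRD) codes \cite{Gab} give secrecy and error correction \textit{universally}, that is, for all network codes at once. Their scheme has the optimal rate when $m\geq n$.

Once the adversary taps too many links, some information must leak. \textit{Strong security} \cite{HY,SK09} requires that small parts of the message remain hidden even then. Kurihara, Matsumoto and Uyematsu \cite{KMU} measured this property by the \textit{universal maximum strength} $\Omega$. For nested coset coding schemes over $\F_{q^m}$, they expressed both $\Omega$ and the error correction capability through the relative generalized rank weight (RGRW). They also gave an explicit scheme that has $\Omega=n-d$ and corrects $t$ errors and $\rho$ erasures for $2t+\rho<d$. The scheme requires $m\geq l+n$.

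\subsection{Our Aims and Motivations}
The expressions in \cite{KMU} are exact, so the remaining question is which values they can take. Packet length is the main constraint here. At full rate, the condition $m\geq l+n$ doubles the length needed for ordinary secrecy. It also excludes the range $m<n$, whose practical importance is argued in \cite[Sec.~I-A]{KMU}. We therefore ask for the largest strength of any scheme with given $q,m,n,l$ and $d$.

\subsection{Our Contributions}
Throughout the paper we write
\begin{equation}\label{eq:par}
\begin{aligned}
M&=\max\{m,n\}, & \nu&=\min\{m,n\},\\
k&=\nu-d+1, & b&=\lceil ml/M\rceil .
\end{aligned}
\end{equation}
For $m\geq n$ we have $k=n-d+1$ and $b=l$.

Theorem~\ref{thm:converse} shows that every scheme with the above error correction capability has $b\leq k$, that it keeps the whole message secret from at most $k-b$ links, and that its strength is at most $k-1$. Theorem~\ref{thm:main} is the main contribution: \textit{for $q\geq3$ and all parameters with $b\leq k$, one explicit scheme attains both bounds.} For $m\geq n$ it is a nested coset coding scheme over $\F_{q^m}$ with the same guarantees as the scheme of \cite{KMU}. Thus the condition $m\geq l+n$ is replaced by $m\geq n$, which is also necessary.

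It is natural to expect the same answer for $q=2$. We show that this is false. Theorem~\ref{thm:binary} lists all $(n,l)$ for which a linear scheme on a noiseless binary network attains the bound with $m=n$. Its proof rests on a result about linearized trinomials that may be of independent interest (Lemma~\ref{lma:tri}). Proposition~\ref{prop:four} gives a binary case in which nonlinear schemes fail as well. On the positive side, $m\geq\max\{n,n+l-2\}$ suffices for every $q$. We do not determine the least binary packet length for general $l\geq4$. Table~\ref{tbl} summarizes the constructions.

\begin{table*}
\centering
\caption{Universal schemes with $l$ message packets and $n$ transmitted packets of length $m$. Error correction means correction of $t$ errors and $\rho$ erasures for $2t+\rho<d$.}
\label{tbl}
\begin{tabular}{|c||c|c|c|c|}
\hline
Scheme & Field & Packet length & Guaranteed strength & Error correction\\
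\hline\hline
\cite{SK11} & any $q$ & $m\geq n$ & optimum not guaranteed & yes\\
\cite{MM} & any $q$ & any $m$ & optimum not guaranteed & no\\
\cite{SK09} (existence) & any $q$ & $m\geq (l+n)^2/8+\log_q 16l$ & $n-1$ & no\\
\cite{KMU} & any $q$ & $m\geq l+n$ & $n-d$ & yes\\
\hline
Theorem~\ref{thm:main} & $q\geq3$ & any $m$ & $\min\{m,n\}-d$ (optimal) & yes\\
Proposition~\ref{prop:long} & any $q$ & $m\geq\max\{n,n+l-2\}$ & $n-d$ (optimal) & yes\\
\hline
\end{tabular}
\end{table*}

\subsection{Difference Between Our Scheme and Earlier Work}
Following the ramp scheme of Nishiara and Takizawa \cite{NT}, the scheme of \cite{KMU} treats the message as $l$ further coordinates of a codeword. The code is an MRD code of length $l+n$, and this forces $m\geq l+n$. We keep the idea but place the message in the second block of a \textit{linearized Reed--Solomon code}. These codes are due to Mart\'inez-Pe\~nas \cite{MP18}. In \cite{MK} their blocks serve as successive uses of a network, whereas our second block is never transmitted. Once this is seen, the case $m\geq n$ is short. The case $m<n$ needs two more steps, a transposition and a packing of short message packets into long field elements.

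Mart\'inez-Pe\~nas and Matsumoto \cite{MM} extended the RGRW to $\F_q$-linear codes and obtained optimal ordinary secrecy on noiseless networks for all $m$. Byrne et al.\ \cite{BDFH} describe the leakage of such schemes by $q$-polymatroids. To our knowledge, $m\geq l+n$ has remained the best stated condition for an explicit scheme of strength $n-d$, and the optimal strength for $m<n$ has not been determined before.

\subsection{Organization}
Section~\ref{sec:limit} fixes the model and proves the upper bound. Section~\ref{sec:construction} describes and analyzes the proposed scheme. Section~\ref{sec:binary} treats the binary field, and Section~\ref{sec:conclusion} concludes. Two longer proofs are given in the appendices.

\section{Universal Security Performance and Its Limits}\label{sec:limit}

\subsection{Notations and Network Model}
We write $[n]=\{1,\dots,n\}$ and compute entropies to the base $q$. After fixing a basis, we identify $\F_{q^e}^n$ with $\F_q^{e\times n}$. The rank of a vector over $\F_{q^e}$ is the rank of the corresponding matrix.

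The message $S=[S_1,\dots,S_l]$, $l\geq1$, is uniform on $(\F_q^m)^l$. A \textit{scheme} is any conditional distribution, given $S$, of a matrix $X\in\F_q^{m\times n}$. The columns of $X$ are the transmitted packets. We call a scheme \textit{linear} if $X$ is uniform on an $\F_{q^m}$-linear code $\mathcal C_1\subseteq\F_{q^m}^n$ and $S$ is an $\F_{q^m}$-linear function of $X$. These are the nested coset coding schemes of \cite{KMU} with uniform distributions, and $\mathcal C_2$ is the kernel of that function.

A sink node knows its transfer matrix $A\in\F_q^{N\times n}$ and receives $Y=XA\T+E$. There are $t$ errors and $\rho$ erasures if $\rank E\leq t$ and $\rank A\geq n-\rho$.

\begin{definition}
Let $d\geq1$. A scheme is \textit{$d$-correcting} if $S$ is uniquely determined by $A$ and $Y$ under $t$ errors and $\rho$ erasures, for all $t,\rho$ with $2t+\rho<d$. The case $d=1$ is the \textit{noiseless} case.
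\end{definition}

The following criterion is standard \cite{SK09a,KMU}.

\begin{lemma}\label{lma:dist}
A scheme is $d$-correcting if and only if $\rank(X-X')\geq d$ whenever $X$ and $X'$ can be sent for different messages.
\end{lemma}
\begin{IEEEproof}
If the condition holds, then $(X-X')A\T$ has rank at least $d-\rho>2t$, so it is not the difference of two error matrices. If $\rank(X-X')=\rho<d$, there is a matrix $A$ of rank $n-\rho$ with $XA\T=X'A\T$.
\end{IEEEproof}

\subsection{Definition of the Security Performance}
An adversary who taps $\mu$ links observes $XB\T$ for some $B\in\F_q^{\mu\times n}$.

\begin{definition}
Consider a $d$-correcting scheme. For a nonempty set $Z\subseteq[l]$, let $S_Z=(S_i:i\in Z)$, and let $\mu(Z)$ be the largest $\mu$ such that $I(S_Z;XB\T)=0$ for all $B\in\F_q^{\mu\times n}$. The \textit{universal maximum strength} is
\[
\Omega=\min_{\emptyset\neq Z\subseteq[l]}\bigl\{\mu(Z)+|Z|-1\bigr\}.
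\]
\end{definition}
This is the definition of \cite[Sec.~III-C]{KMU}, applied to arbitrary schemes. For a linear scheme, $\mu(Z)+1$ is the first RGRW $M_{R,1}(\mathcal C_{3,Z}^\perp,\mathcal C_1^\perp)$, where $\mathcal C_{3,Z}$ is the subcode on which $S_Z=0$. The number $\mu([l])$ is the ordinary secrecy threshold. Below this threshold the law of $XB\T$ given $S=s$ does not depend on $s$, so secrecy holds for every message distribution.

\subsection{An Upper Bound for Arbitrary Schemes}
We first show that tapping columns and tapping rows are equivalent.

\begin{lemma}\label{lma:transpose}
Let $U$ be a random variable jointly distributed with $X$. Then $U$ is independent of $XB\T$ for every $B\in\F_q^{\mu\times n}$ if and only if $U$ is independent of $X\T B'{}\T$ for every $B'\in\F_q^{\mu\times m}$.
\end{lemma}
\begin{IEEEproof}
By Fourier inversion, the law of a random vector over $\F_q$ is determined by the laws of its linear functionals. Hence the vector is independent of $U$ if and only if each of its linear functionals is. The linear functionals of $XB\T$ are $\tr(X(CB)\T)$ with $C\in\F_q^{m\times\mu}$. So the first condition says that $U$ is independent of $\tr(XW\T)$ for every $W\in\F_q^{m\times n}$ of rank at most $\mu$. This statement is invariant under transposition.
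\end{IEEEproof}

Let $\widetilde X=X$ if $m\geq n$, and $\widetilde X=X\T$ otherwise. Thus $\widetilde X$ is always an $M\times\nu$ matrix.

\begin{theorem}\label{thm:converse}
Every $d$-correcting scheme has $d\leq\nu$ and
\begin{equation}\label{eq:bound}
\mu(Z)\leq k-\lceil m|Z|/M\rceil
\end{equation}
for all nonempty $Z\subseteq[l]$. In particular,
\[
b\leq k,\qquad \mu([l])\leq k-b,\qquad \Omega\leq k-1 .
\]
\end{theorem}
\begin{IEEEproof}
Lemma~\ref{lma:dist} gives $d\leq\nu$. It also shows that the first $k$ columns of $\widetilde X$ determine $S$, because two matrices that agree there differ by rank at most $\nu-k=d-1$. Put $\mu=\min\{\mu(Z),k\}$. By Lemma~\ref{lma:transpose}, the first $\mu$ columns of $\widetilde X$ are independent of $S_Z$. Conditioning on them gives
\[
m|Z|=H(S_Z)\leq M(k-\mu).
\]
Hence $\mu<k$, so $\mu=\mu(Z)$ and \eqref{eq:bound} follows. The remaining claims are the cases $Z=[l]$ and $|Z|=1$.
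\end{IEEEproof}
For $Z=[l]$, the bound goes back to \cite{SK11}, and to \cite{MM} for $\F_q$-linear schemes on noiseless networks with arbitrary $m$.

\section{A Construction for Every Packet Length and Its Analysis}\label{sec:construction}

\subsection{Lemmas for the Construction}
Let $\LL=\F_{q^e}$, and let $\PP_\kappa$ be the set of polynomials
\[
f(x)=\sum_{i=0}^{\kappa-1}f_ix^{q^i},\qquad f_i\in\LL .
\]
Each $f\in\PP_\kappa$ is an $\F_q$-linear map on the algebraic closure of $\LL$. If $f\neq0$, its kernel has dimension less than $\kappa$. Fix a primitive element $\gamma$ of $\LL$ and an element $\theta$ of the closure with $\theta^{q-1}=\gamma$. Put
\[
V_j=\theta^j\LL,\qquad 0\leq j\leq q-2 .
\]
The next lemma is the basic property of linearized Reed--Solomon codes \cite{MP18}, in the form that we need.

\begin{lemma}\label{lma:lrs}
The sum $V_0+\dots+V_{q-2}$ is direct, and each $f\in\PP_\kappa$ maps each $V_j$ into itself. Let $v_1,\dots,v_r$ with $r\leq\kappa$ be $\F_q$-linearly independent, where $v_i\in V_{j_i}$. If $f$ is uniform on $\PP_\kappa$, then $(f(v_1),\dots,f(v_r))$ is uniform on $V_{j_1}\times\dots\times V_{j_r}$.
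\end{lemma}
\begin{IEEEproof}
We have $\theta^{q^i}=\gamma^{(q^i-1)/(q-1)}\theta$, so $f(V_j)\subseteq V_j$. The element $\zeta=\gamma^{(q^e-1)/(q-1)}$ generates $\F_q^*$, and the $\F_q$-linear map $v\mapsto v^{q^e}$ acts on $V_j$ as the scalar $\zeta^j$. These scalars are distinct, so the sum is direct. Evaluation at $v_1,\dots,v_r$ is injective on $\PP_r$, and $|\PP_r|=q^{er}$ is the size of the target. So evaluation is a surjective additive map on $\PP_\kappa$.
\end{IEEEproof}

The second lemma cuts $l$ packets of length $m$ out of $b$ packets of length $M$. Each short packet depends on only one linear combination of the long ones.

\begin{lemma}\label{lma:pack}
There are vectors $c_1,\dots,c_l\in\F_q^b$ and $m$-element sets $J_1,\dots,J_l\subseteq[M]$ such that the map
\[
\Phi:\F_q^{M\times b}\to(\F_q^m)^l,\qquad
\Phi(T)=\bigl((Tc_i\T)_{J_i}\bigr)_{i\in[l]},
\]
is surjective. Here the subscript $J_i$ selects the entries in $J_i$. If $m=M$, we can take $\Phi$ to be the identity.
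\end{lemma}
\begin{IEEEproof}
Note that $1\leq b\leq l$. Hollmann and Tolhuizen \cite{HT} construct, over every finite field and for all such $b$ and $l$, vectors $c_1,\dots,c_l$ of length $b$ of which any $b$ cyclically consecutive ones are linearly independent. To each row $j\in[M]$ assign the indices $(j-1)b+1,\dots,jb$, read modulo $l$. Each index $i\in[l]$ is assigned to at least $\lfloor Mb/l\rfloor\geq m$ different rows. Let $J_i$ consist of $m$ of them. Then $\Phi$ multiplies each row of $T$ by linearly independent vectors, so it is surjective. If $m=M$, then $b=l$ and we take the unit vectors for the $c_i$.
\end{IEEEproof}

\subsection{Description of the Proposed Scheme}\label{sec:scheme}
Assume $q\geq3$, so that $V_1$ is available, and assume $b\leq k$. Take $\LL=\F_{q^M}$ with an $\F_q$-basis $\beta_1,\dots,\beta_M$. For $f\in\PP_k$ define
\begin{align*}
\widetilde X(f)&=[f(\beta_1),\dots,f(\beta_\nu)]\in\F_q^{M\times\nu},\\
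T(f)&=\theta^{-1}[f(\theta\beta_1),\dots,f(\theta\beta_b)]\in\F_q^{M\times b}.
\end{align*}
No arithmetic outside $\LL$ is needed, since
\[
\theta^{-1}f(\theta\beta)=\sum_{i=0}^{k-1}f_i\,\gamma^{(q^i-1)/(q-1)}\beta^{q^i}.
\]
By Lemmas~\ref{lma:lrs} and~\ref{lma:pack}, the $\F_q$-linear map $f\mapsto\Phi(T(f))$ is surjective. To encode $S$, the source node chooses $f$ uniformly among the solutions of
\[
\Phi(T(f))=S .
\]
It sends $\widetilde X(f)$ if $m\geq n$, and $\widetilde X(f)\T$ if $m<n$.

\subsection{Analysis of the Proposed Scheme}
\begin{theorem}\label{thm:main}
Let $q\geq3$, and let $m,n,l,d$ be any positive integers with $b\leq k$. The scheme of Section~\ref{sec:scheme} is $d$-correcting and satisfies
\[
\mu(Z)\geq k-\min\{|Z|,b\}
\]
for all nonempty $Z\subseteq[l]$. Consequently
\[
\Omega=\min\{m,n\}-d,\qquad \mu([l])=k-b,
\]
and both values are the largest possible for any $d$-correcting scheme. The scheme is linear if $m\geq n$.
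\end{theorem}
\begin{IEEEproof}
For $f\neq0$ the kernel of $f$ has dimension at most $k-1$, so $\rank\widetilde X(f)\geq\nu-k+1=d$. Different messages come from different polynomials. Hence the scheme is $d$-correcting by Lemma~\ref{lma:dist}.

Since $S$ is uniform, $f$ is uniform on $\PP_k$. Fix $Z$, and let the rows of $C\in\F_q^{r\times b}$ be a basis of the span of $\{c_i:i\in Z\}$. Then $r\leq\min\{|Z|,b\}$, and $S_Z$ is a function of $T(f)C\T$. The entries of $\theta\,T(f)C\T$ are the values of $f$ at $r$ linearly independent elements of $V_1$.

For $B\in\F_q^{(k-r)\times\nu}$, the matrix $\widetilde X(f)B\T$ is a function of the values of $f$ at no more than $k-r$ linearly independent elements of $V_0$. Since $V_0\cap V_1=\{0\}$, Lemma~\ref{lma:lrs} shows that these two sets of values are independent. Thus $S_Z$ is independent of $\widetilde XB\T$, and Lemma~\ref{lma:transpose} gives $\mu(Z)\geq k-r$.

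It follows that $\Omega\geq k-1$ and $\mu([l])\geq k-b$. Theorem~\ref{thm:converse} gives the reverse inequalities. If $m\geq n$, then $S=T(f)$ and $X=\widetilde X(f)$ are $\F_{q^m}$-linear in $f$, and $X$ determines $f$.
\end{IEEEproof}

\begin{corollary}\label{coro:length}
Let $q\geq3$ and $1\leq l\leq n-d+1$. A $d$-correcting scheme with $\Omega=n-d$ exists if and only if $m\geq n$. \hfill\IEEEQED
\end{corollary}

For $m\geq n$, the code $\mathcal C_1$ is an $[n,k]$ Gabidulin code. So the usual decoders apply, and so does the lifting construction for noncoherent networks \cite[Sec.~IV-B]{KMU}. In this range the scheme attains \eqref{eq:bound} for every $Z$. The same can be achieved for short packets when $m$ divides $n$ and $q$ is large enough.

\begin{proposition}\label{prop:divides}
Let $n=sm$, $q>2s$ and $b\leq k$. Then there is a linear $d$-correcting scheme that attains \eqref{eq:bound} for every nonempty $Z$.
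\end{proposition}
\begin{IEEEproof}
Here $k=m-d+1$, and $b\leq k$ means $l\leq sk$. Take $\LL=\F_{q^m}$ with basis $\beta_1,\dots,\beta_m$, and let $f$ be uniform on $\PP_{sk}$. Consider the elements $\theta^{-j}f(\theta^j\beta_i)$ for $i\in[m]$. Those with $0\leq j<s$ form $X$, in $s$ blocks of size $m\times m$. Any fixed $l$ of those with $s\leq j<2s$ form $S$, which is uniform by Lemma~\ref{lma:lrs}.

If $\rank X<d$, then $f$ has a kernel of dimension at least $k$ in each of $V_0,\dots,V_{s-1}$, so $f=0$. Hence the scheme is $d$-correcting. An observation of $\mu$ links is a function of at most $\mu$ linear combinations from each block. By Lemma~\ref{lma:lrs}, it is independent of $S_Z$ if $s\mu+|Z|\leq sk$.
\end{IEEEproof}

\section{Secure Network Coding over the Binary Field}\label{sec:binary}
For $q=2$ the space $V_1$ is not available. This section shows what can still be achieved, and that the loss is unavoidable.

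\subsection{Schemes with Longer Packets}
\begin{proposition}\label{prop:long}
Let $q$ be arbitrary and $b\leq k$. The conclusions of Theorem~\ref{thm:main} hold for some explicit scheme in each of the following cases:
\begin{enumerate}
\item $M\geq\nu+b$;
\item $m\geq\max\{n,n+l-2\}$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
In case 1), put $T(f)=[f(\beta_{\nu+1}),\dots,f(\beta_{\nu+b})]$ and repeat the proof of Theorem~\ref{thm:main}.

In case 2), let $X=\widetilde X(f)$ for $f$ uniform on $\PP_k$. Put $S_1=f_0$, $S_2=f_{k-1}$ if $l\geq2$, and $S_j=f(\beta_{n+j-2})$ for $3\leq j\leq l$. Fix $Z$ and a matrix $B$ with $k-|Z|$ independent rows, and let $\epsilon=|Z\cap\{1,2\}|$. Suppose that $S_Z=0$ and $XB\T=0$. Then $f$ vanishes on a subspace of dimension $k-\epsilon$, and $f$ equals $g$ or $g^q$ for some $g\in\PP_{k-\epsilon}$. Hence $f=0$. So $f\mapsto(S_Z,XB\T)$ is a bijection onto $\LL^k$. This shows that $S$ is uniform and that $\mu(Z)\geq k-|Z|$. Error correction is as before.
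\end{IEEEproof}
For $m\geq n$, case 1) is the scheme of \cite{KMU}. Case 2) uses the doubly extended codes of \cite{NSZ,MP23}.

\subsection{Packets of Length $n$ on a Noiseless Network}
Let $m=n$, $d=1$ and $l\leq n$, and put $\LL=\F_{q^n}$. We identify $\F_q^n$ with $\LL$, so that a row vector in $\LL^n$ is an $\F_q$-linear map $\LL\to\LL$ of the same rank.

\begin{lemma}\label{lma:structure}
Suppose that a scheme has $\Omega=n-1$. Then $X$ is uniform on $\F_q^{n\times n}$. For every nonempty $Z$ and every value $s$, the set $\{X:S_Z=s\}$ has $q^{n(n-|Z|)}$ elements, and any two of them differ by rank greater than $|Z|$.

A linear scheme with $\Omega=n-1$ exists if and only if there are $\F_q$-linear maps $h_1,\dots,h_l:\LL\to\LL$ with the following property.
\begin{itemize}
\item[(P)] For every nonempty $Z\subseteq[l]$, every nontrivial $\LL$-linear combination of the $h_i$, $i\in Z$, has a kernel of dimension less than $|Z|$.
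\end{itemize}
\end{lemma}
\begin{IEEEproof}
The packet $S_1$ is a function of $X$ and is independent of any $n-1$ columns. So each column has conditional entropy $n$ given the others, and $X$ is uniform. If $B$ has $n-|Z|$ independent rows, then $(S_Z,XB\T)$ is uniform on $q^{n^2}$ values, and is therefore a bijective function of $X$. Every matrix of rank at most $|Z|$ is annihilated by some such $B\T$. This proves the first part.

In the linear case we thus have $\mathcal C_1=\LL^n$ and $S_i=Xh_i\T$ for some $h_i\in\LL^n$. The pair $(S_Z,XB\T)$ is uniform if and only if the $h_i$, $i\in Z$, and the rows of $B$ are linearly independent over $\LL$. A vector in $\LL^n$ lies in the $\LL$-row space of some such $B$ if and only if its rank is at most $n-|Z|$. This gives the equivalence with (P).
\end{IEEEproof}

We use two known results.
\begin{itemize}
\item If $\sigma$ generates the Galois group of $\LL/\F_q$, then a nontrivial $\LL$-linear combination of $r\leq n$ consecutive powers of $\sigma$ has a kernel of dimension less than $r$ \cite{KG}.
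\item (Payne's theorem \cite{Payne,Hou}.) If $h$ is an additive permutation of $\F_{2^n}$ and $v\mapsto h(v)/v$ permutes $\F_{2^n}^*$, then $h(v)=\lambda v^{2^s}$ with $\lambda\neq0$ and $\gcd(s,n)=1$.
\end{itemize}
We say that three residues modulo an odd number $n$ form a \textit{progression} if one of them is the mean of the other two.

\begin{lemma}\label{lma:tri}
Let $n\geq3$ be odd. Let $s_1,s_2,s_3$ be residues modulo $n$ whose pairwise differences are units and which do not form a progression. Then there are $\lambda_1,\lambda_2,\lambda_3\in\F_{2^n}^*$ such that
\[
v\mapsto\lambda_1v^{2^{s_1}}+\lambda_2v^{2^{s_2}}+\lambda_3v^{2^{s_3}}
\]
has a three-dimensional kernel in $\F_{2^n}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tri}.
\end{IEEEproof}
MRD codes spanned by monomials were classified for $n\leq9$ by Csajb\'ok et al.\ \cite{CMPZ}, who also settled the exponents $\{0,1,3\}$ for all $n$. Bartoli and Zhou \cite{BZ} treat fixed exponents and sufficiently large $n$. Lemma~\ref{lma:tri} has no restriction on the size of the exponents relative to $n$, and we need it in this generality.

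\begin{theorem}\label{thm:binary}
Let $q=2$, $m=n$, $d=1$ and $1\leq l\leq n$. A linear scheme with $\Omega=n-1$ exists if and only if
\[
l\leq2,\qquad\text{or}\quad l=3\text{ and $n$ is odd},\qquad\text{or}\quad n=5 .
\]
\end{theorem}
\begin{IEEEproof}
In each listed case, every subset of $\{0,\dots,l-1\}$ is an arithmetic sequence modulo $n$ whose difference is a unit. For $n=5$ this holds because every subset has at most two elements or is the complement of such a subset. So the maps $h_i(v)=v^{2^{i-1}}$ satisfy (P) by \cite{KG}.

Conversely, let $h_1,\dots,h_l$ satisfy (P) with $l\geq3$. Each $h_i$ is bijective. Composing on the right with $h_1^{-1}$, we may assume that $h_1$ is the identity. For $i\geq2$ and $\lambda\in\LL$, the equation $h_i(v)=\lambda v$ has at most one nonzero solution. So $v\mapsto h_i(v)/v$ permutes $\LL^*$. By Payne's theorem, after scaling we have $h_i(v)=v^{2^{s_i}}$ for all $i$, with $s_1=0$.

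The kernel of $h_i+h_j$ has dimension $\gcd(s_i-s_j,n)$. Hence all differences $s_i-s_j$ are units modulo $n$. Two of $s_1,s_2,s_3$ have the same parity, so $n$ is odd.

Now let $l\geq4$. By (P) and Lemma~\ref{lma:tri}, any three of $s_1,\dots,s_4$ form a progression. This property is preserved by invertible affine maps of $\ZZ/n\ZZ$, so we may take the four residues to be $-1,0,1,s$. Since $\{-1,1,s\}$ is a progression and $s\neq0$, we have $s=\pm3$, and by symmetry $s=3$. Finally, $\{0,1,3\}$ is a progression only if $n$ divides $4$, $1$ or $5$. Therefore $n=5$.
\end{IEEEproof}
The examples with $l=3$ correspond to the triply extended codes of \cite{MP23}, where that particular extension is also shown to fail in even degree. Theorem~\ref{thm:binary} rules out all linear codes. Combining it with Theorem~\ref{thm:converse} and Proposition~\ref{prop:long} gives the following.

\begin{corollary}
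Let $m^*$ be the least packet length of a linear scheme with $q=2$, $d=1$ and $\Omega=n-1$. Then $m^*=n$ in the cases listed in Theorem~\ref{thm:binary}, and $m^*=n+1$ if $l=3$ and $n$ is even. In all other cases $n+1\leq m^*\leq n+l-2$. \hfill\IEEEQED
\end{corollary}

The next proposition shows that Corollary~\ref{coro:length} is false for $q=2$ even if nonlinear schemes are allowed. It relies on a published computer classification \cite{HHKKW}, which is not used elsewhere in this paper.

\begin{proposition}\label{prop:four}
For $q=2$, $m=n=4$, $d=1$ and $l\in\{3,4\}$, no scheme has $\Omega=3$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:four}.
\end{IEEEproof}

\begin{remark}
The obstruction disappears if the message packets are protected in pairs. Let $q=2$ and $m\geq n$, and let $l\leq k$ be even. Let $\pi(v)=v^{2^m}$, and let $V$ be the kernel of $\pi^2+\pi+1$ in the algebraic closure. Then $V\cap\F_{2^m}=\{0\}$, and $V$ is an $m$-dimensional space over $\F_2[\pi]\cong\F_4$ on which each $f\in\PP_k$ acts linearly. Take $X=\widetilde X(f)$, and let the $j$-th pair of message packets be $f(v_j)\in V\cong\F_2^{2m}$, where the $v_j$ are independent over $\F_2[\pi]$. Each condition $f(v_j)=0$ gives two independent roots $v_j$ and $\pi(v_j)$. The counting argument of Proposition~\ref{prop:long} then shows that $\mu(Z)=k-|Z|$ whenever $Z$ is a union of pairs.
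\end{remark}

\section{Conclusion}\label{sec:conclusion}
For $q\geq3$ we have determined the optimal universal maximum strength for all packet lengths, message sizes and error correction requirements. One explicit scheme attains it together with the optimal secrecy threshold. In particular, strong security requires no longer packets than ordinary secrecy. Over $\F_2$ this fails, and for linear schemes on noiseless networks we have found exactly when packets of length $n$ suffice.

Two problems remain open. The first is the binary case outside the ranges settled in Section~\ref{sec:binary}, in particular the value of $m^*$ for $l\geq4$. This is a length problem for maximum sum-rank distance codes, of the kind studied in \cite{AZ}. The second is whether, for $m<n$, the bound \eqref{eq:bound} can be attained for all $Z$ simultaneously beyond the range of Proposition~\ref{prop:divides}.

\appendices
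\section{Proof of Lemma~\ref{lma:tri}}\label{app:tri}
Let $\LL=\F_{2^n}$ and $\sigma(v)=v^{2^{s_3-s_2}}$, a generator of the Galois group. Define $u$ by $u(s_3-s_2)\equiv s_2-s_1\pmod n$. Both $u$ and $u+1$ are units modulo $n$, so we may take $1\leq u\leq n-2$. The residues $0,u,u+1$ do not form a progression. It suffices to find $\lambda,\lambda'\in\LL^*$ such that $1+\lambda\sigma^u+\lambda'\sigma^{u+1}$ has a three-dimensional kernel.

We first construct a plane curve with a singular point of multiplicity at least three. We then realize its equation as a relation in a skew polynomial ring. The second step adapts the Honda--Tate argument for Drinfeld modules over finite fields \cite{Dr,Yu}. Drinfeld modules have been used to construct rank-metric codes in \cite{MiP}.

\subsection{A Polynomial with a Prescribed Newton Polygon}
Let $\Delta$ be the triangle with vertices $(0,n)$, $(u,0)$ and $(u+1,0)$. It has area $n/2$, and its edges contain no lattice points other than the vertices. Associate the monomial $\pi^ez^i$ with the point $(e,i)$, and let $\mm=(\pi+1,z+1)\subset\F_2[\pi,z]$.

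\begin{lemma}\label{lma:curve}
There is a polynomial $P\in\mm^3$ whose Newton polygon is $\Delta$.
\end{lemma}
\begin{IEEEproof}
Let $\mathcal Q$ be the group of integer-valued polynomials of degree at most two on $\ZZ^2$. It has the basis $\binom e\alpha\binom i{\alpha'}$ with $\alpha+\alpha'\leq2$. By Taylor expansion at $(1,1)$, a sum of distinct monomials lies in $\mm^3$ if and only if every $Q\in\mathcal Q$ has an even sum over the corresponding points. By linear algebra over $\F_2$, it therefore suffices to prove the following.
\begin{itemize}
\item[$(*)$] If $Q\in\mathcal Q$ is even at all interior lattice points of $\Delta$, then its sum over the three vertices is even.
\end{itemize}
This statement is invariant under affine automorphisms of $\ZZ^2$.

\textit{Choice of coordinates.} The width of a nonzero integer linear form is the difference between its maximum and its minimum on $\Delta$. Let $w$ be the least width. The pairs of values of integer linear forms on two fixed edge vectors from one vertex form a lattice of determinant $n$. The hexagon $\max\{|\xi|,|\eta|,|\xi-\eta|\}\leq w$ has area $3w^2$. Minkowski's theorem therefore gives $3w^2\leq4n$.

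A form of least width is primitive. So we can choose lattice coordinates $(x,y)$ in which the vertices have heights $y=0,a,w$ with $0\leq a\leq w/2$. The horizontal chord of $\Delta$ at height $a$ has length
\[
\ell=n/w\geq3w/4 .
\]
Three cases cannot occur.
\begin{itemize}
\item If $a=0$, the chord is an edge. Then $\ell=1$ and $n=w\leq4/3$, contrary to $n\geq3$.
\item Suppose $(w,a)=(2,1)$. Modulo $n$, the values of the form at the vertices are $0$, $cu$ and $c(u+1)$. Here $c$ is the difference between its values at $(u+1,0)$ and $(u,0)$, so $c\in\{\pm1,\pm2\}$ is a unit. Then $0,u,u+1$ form a progression.
\item If $(w,a)=(4,2)$, all heights are even, and so is $n$.
\end{itemize}
Hence either $(w,a)=(3,1)$, or $w\geq4$ and $w-a\geq3$.

\textit{Two adjacent rows.} Write
\[
Q=Q_0(x)+(y-a)Q_1(x)+c\binom{y-a}{2},
\]
where $c$ is an integer and $Q_0,Q_1$ are integer-valued of degrees at most $2$ and $1$. Suppose that $Q$ is even at three consecutive lattice points of height $a$ and at two consecutive lattice points of height $a+1$. Then $Q_0$ is even everywhere, and hence so is $Q_1$. Thus
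\begin{equation}\label{eq:rows}
Q\equiv c\binom{y-a}{2}\pmod2 .
\end{equation}

\textit{The case $w\geq4$.} Here $\ell\geq3$ and $w-a\geq3$. The chords at heights $a$, $a+1$ and $a+2$ have lengths at least $3$, $2$ and $1$. The first begins at a vertex, and the other two contain no vertex. They therefore contain at least $3$, $2$ and $1$ interior lattice points, respectively. So \eqref{eq:rows} holds with $c$ even, and $(*)$ follows.

\textit{The case $(w,a)=(3,1)$.} After a shear, a translation and a reflection, the vertices are $(0,0)$, $(0,1)$ and $(n,3)$. We have $n\geq27/4$, and $3\nmid n$ because the edges are primitive. The chords at heights $1$ and $2$ are $0\leq x\leq n/3$ and $n/2\leq x\leq2n/3$.

For $n\geq11$, the first chord contains $x=1,2,3$. The second contains two consecutive integers: these are $6$ and $7$ if $n=11$, and its length exceeds $2$ if $n\geq13$. So \eqref{eq:rows} holds, and the sum of $Q$ over the vertices is congruent to $c+0+c$.

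For $n=7$, take the three vertices together with the interior points $(1,1)$, $(2,1)$ and $(4,2)$. The sums of $1,x,y,\binom x2,xy,\binom y2$ over these six points are $6,14,8,28,32,4$. All are even, so $(*)$ holds.
\end{IEEEproof}

\subsection{Realization by a Skew Polynomial}
We use standard facts on central simple algebras and maximal orders, for which see \cite{Reiner}. Let $R=\LL[\tau;\sigma]$ be the skew polynomial ring with $\tau\lambda=\sigma(\lambda)\tau$. It is a principal left ideal domain with center $O=\F_2[\pi]$, where $\pi=\tau^n$. The map $\tau\mapsto\sigma$ induces an isomorphism
\[
R/(\pi+1)R\cong\End_{\F_2}(\LL).
\]
Let $F=\F_2(\pi)$. Then $D=R\otimes_OF$ is the cyclic division algebra $(\LL(\pi)/F,\sigma,\pi)$ of degree $n$. It splits at every place other than $0$ and $\infty$, because $\LL(\pi)/F$ is unramified and $\pi$ is a unit at those places.

Take $P$ from Lemma~\ref{lma:curve}. It is monic of degree $n$ in $z$. Its Newton polygons at $\pi=0$ and $\pi=\infty$ are single segments, with slopes $u/n$ and $(u+1)/n$ up to sign. Both fractions are in lowest terms, so $P$ is irreducible over both completions of $F$. Hence $K=F[z]/(P)$ is a field of degree $n$ over $F$, with local degree $n$ at $0$ and $\infty$. It is separable since $n$ is odd. By the Albert--Brauer--Hasse--Noether theorem, $K$ splits $D$, and so $K$ embeds in $D$. Fix an embedding.

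Let $I=\mm^2/(P)$. This is an ideal of $O[z]\subset K$, and it is free of rank $n$ over $O$. Since $P\in\mm^3$,
\begin{equation}\label{eq:three}
\dim_{\F_2}I/\mm I=\dim_{\F_2}\mm^2/\mm^3=3 .
\end{equation}
Denote completion at $\pi+1$ by a hat. The algebra $\widehat D$ is the endomorphism algebra of an $n$-dimensional $\widehat F$-space. This space is a faithful module over $\widehat K$, which is a product of fields of total dimension $n$, so it is isomorphic to $\widehat K$. We may thus identify $\widehat D$ with $\End_{\widehat F}(\widehat K)$, with $z$ acting by multiplication. Then $\End_{\widehat O}(\widehat I)$ is a maximal order of $\widehat D$ containing $z$.

Choose a maximal $O$-order of $D$ containing $O[z]$, and replace its completion at $\pi+1$ by $\End_{\widehat O}(\widehat I)$. The result is a maximal order $\Lambda$ containing $z$. The left $R$-lattice $R\Lambda$ equals $Rg$ for some $g\in D^*$. Hence $\Lambda\subseteq g^{-1}Rg$, and equality holds by maximality. After conjugating the embedding of $K$, we may assume that $\Lambda=R$. So $z\in R$, and
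\[
R/(\pi+1)R\cong\End_{\F_2}\bigl(I/(\pi+1)I\bigr).
\]
A matrix algebra has only one simple module, so $\LL\cong I/(\pi+1)I$ as $R$-modules. By \eqref{eq:three}, the map $z+1$ on $\LL$ has a three-dimensional cokernel, and hence a three-dimensional kernel.

It remains to find the shape of $z$. Let $\delta$ be the lowest exponent of $\tau$ in $z$. The lowest exponent in $\pi^ez^i$ is $ne+\delta i$. At the vertices of $\Delta$ this linear form takes the values $n\delta$, $nu$ and $n(u+1)$. If $\delta\neq u$, its minimum on $\Delta$ is attained at a single vertex. The corresponding term then cannot cancel in $P(\pi,z)=0$. Hence $\delta=u$. The same argument with maxima shows that the highest exponent is $u+1$. Therefore $z=\lambda\tau^u+\lambda'\tau^{u+1}$ with $\lambda,\lambda'\in\LL^*$, as required. \hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:four}}\label{app:four}
Suppose that such a scheme exists. If $l=4$, we regard $S_4$ as part of the randomness of the encoder, so we may assume $l=3$. After a translation of $X$, we may assume that $X=0$ encodes $S=0$. Put
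\[
\mathcal A=\{X:S=0\},\qquad
\mathcal G_i=\{X:S_j=0\text{ for }j\neq i\}.
\]
By Lemma~\ref{lma:structure}, $\mathcal A$ has $16$ elements with invertible pairwise differences. The sets $\mathcal G_1,\mathcal G_2,\mathcal G_3$ are MRD codes with $256$ elements and minimum rank distance $3$. They are distinct, because any two of them intersect in $\mathcal A$.

View $4\times4$ binary matrices as additive maps on $\LL=\F_{16}$, and let $\sigma(v)=v^2$. By \cite[Theorem~4]{HHKKW}, every binary $4\times4$ MRD code of minimum rank distance $3$, linear or not, is isometric to the Gabidulin code $\LL+\LL\sigma$. This code is equivalent to its transpose. Since $0\in\mathcal G_i$, we obtain $\mathcal G_i=U_i(\LL+\LL\sigma)W_i$ with invertible $U_i$ and $W_i$.

If $\lambda\lambda'\neq0$, the map $\lambda+\lambda'\sigma$ vanishes at $\lambda/\lambda'$. So the only $16$-element subsets of $\LL+\LL\sigma$ that contain $0$ and have invertible differences are $\LL$ and $\LL\sigma$. Replacing $W_i$ by $\sigma W_i$ if necessary, we get
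\[
\mathcal A=U_i\LL W_i,\qquad
\mathcal G_i=U_i(\LL+\LL\sigma^{\pm1})W_i .
\]
After multiplying all matrices by $U_1^{-1}$ on the left and $W_1^{-1}$ on the right, we may assume $\mathcal A=\LL$. Then $U_iW_i\in\LL^*$ and $U_i\LL U_i^{-1}=\LL$. Hence $U_i\in\LL^*\sigma^j$ and $W_i\in\LL^*\sigma^{-j}$ for some $j$ depending on $i$. It follows that each $\mathcal G_i$ equals $\LL+\LL\sigma$ or $\LL+\LL\sigma^{-1}$. This is impossible for three distinct codes. \hfill\IEEEQED

\end{document}
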